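\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Semi-stable Higgs sheaves and a bounded perturbation]{Semi-stable Higgs sheaves and a bounded perturbation of the Hermitian-Einstein equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elliptic proof of the theorem of Li, Zhang and Zhang that a reflexive Higgs sheaf on a compact K\"ahler manifold is semi-stable exactly when it has an approximate admissible Hermitian-Einstein structure, and of the resulting Bogomolov type inequality. We solve a perturbed equation whose perturbation term is bounded, so that every solution is approximately Hermitian-Einstein from the outset.
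\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a connected compact K\"ahler manifold of dimension $n$ and volume $V$. Stable holomorphic bundles on $M$ carry Hermitian-Einstein metrics, by the work of Donaldson \cite{Do} and Uhlenbeck-Yau \cite{UY}. This was extended to Higgs bundles by Hitchin \cite{Hi} and Simpson \cite{Si}, to reflexive sheaves by Bando-Siu \cite{BS}, and to reflexive Higgs sheaves by Biswas-Schumacher \cite{BiS}. For semi-stable bundles one looks for approximate solutions. They were constructed by Kobayashi \cite{Ko} in the projective case, and by Jacob \cite{Ja} and, with a Higgs field, Li-Zhang \cite{LZ} in the K\"ahler case.

A reflexive Higgs sheaf $(\cE,\phi)$ consists of a reflexive coherent sheaf $\cE$, of rank $r$ say, and a morphism $\phi:\cE\to\cE\otimes\Omega^1_M$ with $\phi\wedge\phi=0$. It is \emph{semi-stable} if $\mu(\cF)\le\mu(\cE)$ for all nonzero $\phi$-invariant coherent subsheaves $\cF$, where
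\[
\mu(\cF)=\frac{\deg\cF}{\rank\cF},\qquad \deg\cF=\int_M c_1(\cF)\wedge\frac{\omega^{n-1}}{(n-1)!}.
\]
The sheaf $\cE$ is locally free on $X=M\setminus\Sigma$, where the singular set $\Sigma$ is analytic of codimension at least $3$. For a smooth Hermitian metric $H$ on $\cE|_X$ with Chern curvature $F_H$, put
\[
\Phi(H)=\ii\Lambda_\omega(F_H+[\phi,\phi^{*H}])-\lambda\,\mathrm{Id},\qquad \lambda=2\pi\mu(\cE)/V.
\]
The metric is \emph{admissible} if $|F_H|_{H,\omega}\in L^2(X)$ and $|\Lambda_\omega F_H|_H\in L^\infty(X)$. An \emph{approximate admissible Hermitian-Einstein structure} is a family of admissible metrics along which $\sup_X|\Phi(H)|_H$ becomes arbitrarily small. Our purpose is to give a simpler proof of the following result.

\begin{theorem}[{Li-Zhang-Zhang \cite[Theorem 1.1]{LZZ}}]\label{main}
Let $(\cE,\phi)$ be a reflexive Higgs sheaf of rank $r$ on $(M,\omega)$. Then $(\cE,\phi)$ is semi-stable if and only if it has an approximate admissible Hermitian-Einstein structure. In that case, for $n\ge2$,
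\begin{equation}\label{bog}
\int_M\Big(2c_2(\cE)-\frac{r-1}{r}c_1(\cE)^2\Big)\wedge\frac{\omega^{n-2}}{(n-2)!}\ge0 .
\end{equation}
\end{theorem}

Inequality (\ref{bog}) goes back to Bogomolov \cite{Bo}. Simpson \cite{Si} proved it for stable Higgs bundles, and Langer \cite{La} gave an algebraic proof for semi-stable Higgs sheaves on projective manifolds.

The proof in \cite{LZZ} runs the heat flow on a blow-up of $M$, with K\"ahler metrics $\omega_\ep$ that degenerate to $\omega$. It needs a uniform Sobolev inequality, uniform bounds for heat kernels and Green functions, and Donaldson's functional. Since the initial metric may have unbounded mean curvature, the destabilizing subsheaf appears only after three successive limits: $\ep\to0$, time to infinity, and initial time to zero. This parabolic construction is still the one used in recent work on Higgs sheaves \cite{ZZZ2,JZ}. For bundles there are also elliptic proofs. With $K$ a reference metric and $h=K^{-1}H$, they use the equation $\Phi(H)=-\delta\log h$ of Uhlenbeck-Yau (see \cite{NZ,ZZZ1}) or the equation $\Phi(H)=\delta(h^{-1}-1)$ of Wang-Yang-Yau \cite{WYY}. These right-hand sides are unbounded functions of $h$, so it takes a further argument to make $\Phi(H)$ small, and for a sheaf that argument would have to be uniform up to $\Sigma$.

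Here is an outline of our proof. We keep the blow-up, and solve on it
\begin{equation}\label{intro}
\Phi(H)=\delta\,(1-h)(1+h)^{-1}=\delta\,(1-2p),\qquad p=h(1+h)^{-1}.
\end{equation}
Since $0<p<1$, any solution has $|\Phi(H)|_H\le\sqrt r\,\delta$, however $h$ behaves near $\Sigma$. Thus $\delta$ can stay fixed, and only local estimates on $X$ are required. To get them we pair the equation with $h(h+c)^{-1}$, for constants $c>0$. These endomorphisms also lie between $0$ and $1$. Hence they need no normalization, and only the $L^1$ norm of the mean curvature of $K$ enters. If $h$ tends to $0$ or $\infty$ in some direction on a set of positive measure, they converge to a projection that violates semi-stability. This one compactness argument (Proposition \ref{apriori}) both closes the continuity method and controls the limit $\ep\to0$. Finally, the Higgs field is bounded for \emph{every} metric on $X$ with bounded $\Phi(H)$, by one integration by parts. None of the parabolic tools or uniform geometric estimates listed above is used, nor is any existence theorem for Hermitian-Einstein metrics.

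The new ingredients are equation (\ref{intro}) and the way it is tested. The rest adapts known ideas. The regularization and the slicing argument in the converse are due to Bando-Siu \cite{BS}. From Uhlenbeck-Yau \cite{UY} we take the idea of producing a subsheaf from bounded functions of $h$, and the choice of a reference metric that starts the continuity method. As in \cite{Si,LZZ}, we quote their regularity theorem for weak subbundles. The differential inequality for $|\phi|^2$ is also the starting point of \cite[Section 3]{LZZ}; we treat it by the removable singularity method of Brezis-V\'eron \cite{BV}.

Section 2 contains the facts we quote and the basic estimates. Section 3 bounds the Higgs field. In Section 4 we solve the perturbed equation and prove Theorem \ref{main}.

\section{Preliminaries and basic estimates}

\subsection*{Regularization}
By Hironaka's theorems (\cite{Hir}, see \cite{BS}), there is a composition of blow-ups $\pi:\tM\to M$, biholomorphic over $X$, such that $\tM$ is a compact K\"ahler manifold and $E=\pi^*\cE/\text{torsion}$ is locally free. The pull-back of $\phi$ preserves torsion, so it induces a Higgs field on $E$, again written $\phi$. We regard $X$ as an open subset of $\tM$ and write $\omega$ for $\pi^*\omega$.

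Chern classes of coherent sheaves are taken in the sense of \cite{AH}. For $k\le2$ the restriction $H^{2k}(M,\mathbb R)\to H^{2k}(X,\mathbb R)$ is injective, since $\Sigma$ has real codimension at least $6$. So if $\alpha\in H^{2k}(M,\mathbb R)$ and $\tilde\alpha\in H^{2k}(\tM,\mathbb R)$ agree on $X$, then $\pi_*\tilde\alpha=\alpha$ and
\begin{equation}\label{push}
\int_{\tM}\tilde\alpha\wedge\omega^{n-k}=\int_M\alpha\wedge\omega^{n-k}.
\end{equation}
In particular, degrees and the integral in (\ref{bog}) can be computed on $\tM$.

Fix a K\"ahler form $\eta$ on $\tM$, and for $0\le\ep\le1$ put
\[
\omega_\ep=\omega+\ep\eta,\qquad dV_\ep=\omega_\ep^n/n!,\qquad dV=dV_0 .
\]
Let $\Lambda_\ep$, $\Delta_\ep=\ii\Lambda_\ep\partial\db$ and $\Phi_\ep$ be formed with $\omega_\ep$ in place of $\omega$, keeping the same $\lambda$. We write $\Delta=\Delta_0$ on $X$, and $1$ for the identity endomorphism. For a smooth metric $H$ on $E$, the form
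\[
\Theta_\ep(H):=\Phi_\ep(H)\,dV_\ep=\ii(F_H+[\phi,\phi^{*H}])\wedge\frac{\omega_\ep^{n-1}}{(n-1)!}-\lambda\,dV_\ep
\]
is smooth on all of $\tM$, even for $\ep=0$, and is polynomial in $\ep$. The number $\int_{\tM}\tr\Theta_\ep(H)$ does not depend on $H$, and it vanishes at $\ep=0$ by (\ref{push}). Also, for a bundle-valued $1$-form $\beta$,
\begin{equation}\label{mono}
|\beta|^2_{\omega_\ep}\,dV_\ep\quad\text{is nondecreasing in }\ep,
\end{equation}
because it is the product of $\omega_\ep^{n-1}$ with a fixed nonnegative $(1,1)$-form.

\subsection*{Standard formulas}
Let $D''=\db+\phi$ and $D'_K=\partial_K+\phi^{*K}$; they act on $\End E$ by commutators. Let $K,H$ be smooth metrics on $E$, let $h=K^{-1}H$, and let $\ep>0$. By \cite[Lemma 3.1]{Si},
\begin{gather}
\Phi_\ep(H)-\Phi_\ep(K)=\ii\Lambda_\ep D''(h^{-1}D'_Kh)=(D'_K)^*(h^{-1}D'_Kh),\label{diff}\\
\Delta_\ep\log\tr h\ge-|\Phi_\ep(H)|_H-|\Phi_\ep(K)|_K,\label{logtr}
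\end{gather}
where the formal adjoint is taken for $K$ and $\omega_\ep$.

We use two Chern-Weil formulas on $(\tM,\omega_\ep)$. If $\tilde\cF\subset E$ is a saturated $\phi$-invariant subsheaf and $\Pi$ is the $K$-orthogonal projection onto it, defined almost everywhere, then (\cite[Chapter V, \S8]{Ko}, \cite[Lemma 3.2]{Si})
\begin{equation}\label{cw1}
2\pi\deg_{\omega_\ep}\tilde\cF=\int_{\tM}\Big(\tr\big(\Pi(\Phi_\ep(K)+\lambda)\big)-|D''\Pi|^2\Big)dV_\ep .
\end{equation}
Let $F_{H,\phi}$ be the curvature of $D'_H+D''$; its $(1,1)$-part is $F_H+[\phi,\phi^{*H}]$. For $n\ge2$ (\cite[Proposition 3.4]{Si}),
\begin{equation}\label{cw2}
4\pi^2\int_{\tM}\big(2c_2(E)-c_1(E)^2\big)\wedge\frac{\omega_\ep^{n-2}}{(n-2)!}=\int_{\tM}\big(|F_{H,\phi}|^2-|\Lambda_\ep F_{H,\phi}|^2\big)dV_\ep .
\end{equation}
The same holds with $2c_2-\frac{r-1}{r}c_1^2$ on the left and the trace-free part of $F_{H,\phi}$ on the right.

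We also quote the regularity theorem of Uhlenbeck-Yau (\cite{UY}, see also \cite{Po}), which is a local statement. \emph{If $\Pi$ is a $W^{1,2}_{loc}$ endomorphism of a Hermitian holomorphic bundle with $\Pi=\Pi^*=\Pi^2$ and $(1-\Pi)\db\Pi=0$, then $\Pi$ is almost everywhere the orthogonal projection onto a saturated coherent subsheaf.} Semi-stability will be used only through the next lemma.

\begin{lemma}\label{weak}
Suppose $(\cE,\phi)$ is semi-stable. Let $K$ be a smooth metric on $E$, and let $P\in W^{1,2}_{loc}(X,\End E)$ be a $K$-orthogonal projection with $(1-P)D'_KP=0$. Then
\[
\int_X|D'_KP|^2\,dV+\int_X\tr\big(P\,\Theta_0(K)\big)\ge0 .
\]
\end{lemma}

\begin{proof}
Put $\Pi=1-P$. Separating types and taking adjoints, we get $(1-\Pi)\db\Pi=0$, $(1-\Pi)\phi\Pi=0$ and $|D''\Pi|=|D'_KP|$. So $\Pi$ defines a saturated $\phi$-invariant subsheaf $\cF\subset\cE|_X$. Let $m$ be its rank. If $m=0$ or $m=r$, both integrals vanish.

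Otherwise, embed $\cE$ in some $\mathcal O^N$ near a point of $\Sigma$. The ratios of the Pl\"ucker coordinates of $\cF\subset\mathcal O^N$ are meromorphic off $\Sigma$. They extend across $\Sigma$ by Levi's theorem, as $\Sigma$ has codimension at least two. Clearing denominators gives a holomorphic $m$-vector $\tau$, and $\{e\in\cE:e\wedge\tau=0\}$ is a saturated coherent extension of $\cF$. Such extensions are unique, so they glue to a subsheaf $\cF\subset\cE$ on $M$. It is $\phi$-invariant because $\cE/\cF$ is torsion-free.

Apply (\ref{cw1}) to the saturation of the image of $\pi^*\cF$ in $E$, and let $\ep\to0$. By (\ref{push}), (\ref{mono}) and dominated convergence,
\[
0\ge2\pi m\big(\mu(\cF)-\mu(\cE)\big)=\int_X\tr\big(\Pi\,\Theta_0(K)\big)-\int_X|D''\Pi|^2dV .
\]
Since $\int\tr\Theta_0(K)=0$, this is the assertion.
\end{proof}

\subsection*{Basic estimates}
The following identity takes the place of Donaldson's functional.

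\begin{lemma}\label{identity}
Let $K,H$ be smooth metrics on $E$, let $h=K^{-1}H$, and let $\ep,c>0$. Put $q=h(h+c)^{-1}$ and define $\beta$ by $D'_Kq=q^{1/2}\beta\,(1-q)^{1/2}$. Then
\[
\int_{\tM}|\beta|^2_{K,\omega_\ep}dV_\ep=\int_{\tM}\tr\big(q\,(\Theta_\ep(H)-\Theta_\ep(K))\big).
\]
\end{lemma}

\begin{proof}
From $h=c(1-q)^{-1}-c$ we get $D'_Kh=c(1-q)^{-1}(D'_Kq)(1-q)^{-1}$. Since $h^{-1}=c^{-1}q^{-1}(1-q)$, it follows that $h^{-1}D'_Kh=q^{-1}(D'_Kq)(1-q)^{-1}$. Hence $\langle h^{-1}D'_Kh,D'_Kq\rangle_K=|\beta|^2$. Now take the $L^2$ product of (\ref{diff}) with $q$.
\end{proof}

Next we show that a bound for $h^{\pm1}$ on half of $M$ implies local bounds. The test function is of the kind used for equations with $L^1$ data \cite{BG}.

\begin{lemma}\label{czero}
Let $0<\ep\le1$, and let $K,H$ be smooth metrics on $E$ with
\[
|\Theta_\ep(H)|_H+|\Theta_\ep(K)|_K\le C_0\,dV_1 .
\]
Suppose that $u=\log(\tr h+\tr h^{-1})$ is at most $C_0$ on a set of $dV$-measure at least $V/2$. Let $U$ be $\tM$ or a connected smooth domain in $\tM$, with $\int_UdV\ge3V/4$ and $\omega_\ep\ge a\omega_1$ on $U$ for some $a>0$. Then on each compact subset of $U$, the function $u$ is bounded by a constant depending only on $C_0$, $a$, $U$ and the subset.
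\end{lemma}

\begin{proof}
Apply (\ref{logtr}) to $h$ and, exchanging $H$ and $K$, to $h^{-1}$. By the convexity of $\log(e^x+e^y)$ we get $\Delta_\ep u\,dV_\ep\ge-C_0\,dV_1$. Since $u\ge\log2$, the function $2-u^{-1/2}$ takes values in $[0,2]$. Multiplying by it and integrating over $\tM$ gives
\[
8\int_{\tM}|\partial u^{1/4}|^2_{\omega_\ep}dV_\ep\le2C_0\int_{\tM}dV_1 .
\]
So $du^{1/4}$ is bounded in $L^2(U,\omega_1)$. Moreover $u\le C_0$ on a subset of $U$ of $dV_1$-measure at least $V/4$. The Poincar\'e inequality on $(U,\omega_1)$ therefore bounds $\int_Uu^{1/2}dV_1$.

On $U$ the operator $\Delta_\ep$ is uniformly elliptic and $\Delta_\ep u\ge-C_0a^{-n}$. The local maximum principle \cite[Theorem 9.20]{GT} bounds a nonnegative subsolution in terms of the integral of any positive power of it. We apply it with the power $1/2$.
\end{proof}

The interior gradient estimate is known (compare \cite[Proposition 1]{BS}). For completeness we prove it, by a rescaling argument of the type used in \cite{Do2}. In a holomorphic frame, a metric is a positive matrix function $H$, and for a K\"ahler metric $g$,
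\begin{equation}\label{local}
g^{j\bar k}\partial_j\partial_{\bar k}H=g^{j\bar k}(\partial_{\bar k}H)H^{-1}(\partial_jH)-H\,\ii\Lambda_gF_H .
\end{equation}

\begin{lemma}\label{cone}
Let $H$ and $g$ be smooth on the closed unit ball of $\mathbb C^n$, and suppose that $H^{\pm1}$, $\Lambda_gF_H$, $g^{\pm1}$ and $dg$ are bounded by $C_0$. Then $(1-|x|)\,|dH(x)|\le C(C_0,n,r)$.
\end{lemma}

\begin{proof}
If not, take a sequence for which the maximum of $(1-|x|)|dH(x)|$ tends to infinity. Dilate about the maximum points so that $|dH(0)|=1$. Then $|dH|\le2$ on balls exhausting $\mathbb C^n$. By (\ref{local}) and the interior $L^q$ estimates, a subsequence converges in $C^1_{loc}$. The limit is a nonconstant $H$ on $\mathbb C^n$, with $H^{\pm1}$ bounded and $\Lambda_gF_H=0$ for a constant metric $g$, which we may take to be Euclidean. By (\ref{local}) for $H$ and for the dual metric, $\Delta H\ge0$ and $\Delta H^{-1}\ge0$ as Hermitian matrices.

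The averages of a bounded subharmonic function over the balls $B_R(0)$ tend to its supremum as $R\to\infty$. So the averages of $H$ tend to a matrix $H_\infty$ with $H\le H_\infty$ everywhere. The averages of $|H-H_\infty|$ then tend to zero, and hence those of $H^{-1}$ tend to $H_\infty^{-1}$. Therefore $H^{-1}\le H_\infty^{-1}$ as well. Thus $H\equiv H_\infty$, a contradiction.
\end{proof}

\section{Estimate of the Higgs field}

The $\rho$-neighbourhood of $\Sigma$ in $(M,\omega)$ has volume $O(\rho^6)$, because $\Sigma$ is analytic of codimension at least $3$. By mollifying, we obtain $\chi_\rho\in C_c^\infty(X)$, with values in $[0,1]$ and equal to $1$ outside this neighbourhood, such that $|d\chi_\rho|^2+|\Delta\chi_\rho|\le C\rho^{-2}$. Thus
\begin{equation}\label{cut}
\int_X\big(|\Delta\chi_\rho|^2+|d\chi_\rho|^4\big)dV=O(\rho^2).
\end{equation}

\begin{proposition}\label{higgs}
If $H$ is a smooth metric on $\cE|_X$ and $|\Phi(H)|_H$ is bounded, then $v=|\phi|^2_{H,\omega}$ is bounded on $X$.
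\end{proposition}

\begin{proof}
At a point, write $\phi=\sum\phi_j\,dz^j$ in a unitary coframe, and put
\[
N=\ii\Lambda_\omega[\phi,\phi^{*H}]=\sum_j[\phi_j,\phi_j^*].
\]
Since $\ii\Lambda_\omega F_H=\Phi(H)+\lambda-N$, the Bochner formula for the holomorphic section $\phi$ of $\End\cE\otimes\Omega_M^1$ gives
\[
\Delta v\ge\sum_k\langle[N,\phi_k],\phi_k\rangle-Cv=|N|^2-Cv .
\]
The $\phi_j$ commute, so the Jacobi identity yields $|N|^2=\sum_{j,k}|[\phi_j,\phi_k^*]|^2\ge\sum_j|[\phi_j,\phi_j^*]|^2$.

There is a constant $a_r>0$ such that every $r\times r$ matrix $T$ satisfies
\[
|[T,T^*]|+\sum_{k=1}^r|\tr T^k|^{2/k}\ge a_r|T|^2
\]
(compare \cite[Lemma 2.7]{Si2}). Indeed, both sides are homogeneous of degree two, and the left side vanishes only if $T$ is normal and nilpotent, that is, zero. The holomorphic symmetric differentials $\tr\phi^k$ extend to $M$ by Hartogs' theorem, so the numbers $\tr\phi_j^k$ are uniformly bounded. It follows that $\Delta v\ge a(v^2-v_0^2)$ on $X$ for some constants $a,v_0>0$.

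By Kato's inequality, $w=\max(v-v_0,0)$ satisfies $\Delta w\ge aw^2$ weakly on $X$. Testing with $\chi_\rho^4$ gives
\[
a\int_X\chi_\rho^4w^2dV\le\int_Xw\,\Delta\chi_\rho^4\,dV\le C\int_X\chi_\rho^2w\,\big(|\Delta\chi_\rho|+|d\chi_\rho|^2\big)dV .
\]
By the Cauchy-Schwarz inequality and (\ref{cut}), $\int_X\chi_\rho^4w^2dV=O(\rho^2)$. Hence $w=0$.
\end{proof}

\section{Approximate Hermitian-Einstein metrics}

Fix $\delta>0$ and a smooth metric $\hat H$ on $E$. All constants below may depend on these. Choose $A\ge\delta$ so large that the $\hat H$-self-adjoint endomorphism $B_\ep=\Theta_\ep(\hat H)/(A\,dV_1)$ has norm at most $1/2$ for all $\ep\in[0,1]$. For $\ep,t\in[0,1]$ define
\[
K_\ep=\hat H(1+B_\ep)(1-B_\ep)^{-1},\qquad \nu_{\ep,t}=(1-t)A\,dV_1+t\delta\,dV_\ep .
\]
The $K_\ep$ are smooth metrics on $E$ that depend smoothly on $\ep\in[0,1]$, and $\delta\,dV_\ep\le\nu_{\ep,t}\le A\,dV_1$. For $\ep>0$ we consider the equation
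\begin{equation}\label{eq}
\Theta_\ep(H)=(1-2p)\,\nu_{\ep,t},\qquad p=h(1+h)^{-1},\quad h=K_\ep^{-1}H,
\end{equation}
for a smooth metric $H$ on $E$. Here $p$ is self-adjoint for both $K_\ep$ and $H$, and $0<p<1$. At $t=0$ the metric $\hat H$ is a solution, since it gives $1-2p=B_\ep$. At $t=1$ the equation reads $\Phi_\ep(H)=\delta(1-2p)$.

\begin{proposition}\label{apriori}
Suppose $(\cE,\phi)$ is semi-stable. There are $\ep_0,C_0>0$ such that, for every solution of (\ref{eq}) with $0<\ep\le\ep_0$ and $t\in[0,1]$, we have $\log(\tr h+\tr h^{-1})\le C_0$ on a set of $dV$-measure at least $V/2$.
\end{proposition}

\begin{proof}
If not, there are solutions $H_j$, with parameters $\ep_j\to0$ and $t_j\to t$, such that
\begin{equation}\label{bad}
\{\log(\tr h_j+\tr h_j^{-1})\le j\}\quad\text{has $dV$-measure less than }V/2 .
\end{equation}
Write $\Theta_j,K_j,\nu_j$ for the corresponding data. On $\tM$ we have smooth convergence $K_j\to K:=K_0$, $\Theta_j(K_j)\to\Theta_0(K)$ and $\nu_j\to\nu:=\nu_{0,t}$, and $\nu$ is positive on $X$.

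For $c>0$ put $q_{j,c}=h_j(h_j+c)^{-1}$, so that $q_{j,1}=p_j$. Lemma \ref{identity} and (\ref{eq}) give
\begin{gather}
D'_{K_j}q_{j,c}=q_{j,c}^{1/2}\,\beta_{j,c}\,(1-q_{j,c})^{1/2},\label{Dq}\\
\int_{\tM}|\beta_{j,c}|^2dV_{\ep_j}+\int_{\tM}\tr\big(q_{j,c}\,\Theta_j(K_j)\big)=\int_{\tM}\tr\big(q_{j,c}(1-2p_j)\big)\,\nu_j .\label{energy}
\end{gather}
As $0<q_{j,c}<1$, the last two integrals are bounded independently of $j$ and $c$. By (\ref{mono}), the $\beta_{j,c}$ are bounded in $L^2(X,\omega)$. Being self-adjoint, the $q_{j,c}$ are then bounded in $W^{1,2}_{loc}(X)$ by (\ref{Dq}). Passing to a subsequence, we may assume that $p_j\to p$ almost everywhere, where $p$ is $K$-self-adjoint and $0\le p\le1$.

Let $P_0$ and $P_1$ be the orthogonal projections onto $\ker p$ and $\ker(1-p)$. We claim that both vanish almost everywhere. We have $q_{j,c}=g_c(p_j)$, where
\[
g_c(x)=\frac{x}{x+c(1-x)}
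\]
is continuous on $[0,1]$. So $q_{j,c}\to g_c(p)$ almost everywhere for each $c$. Moreover $g_c(p)\to P_1$ as $c\to\infty$, and $g_c(p)\to1-P_0$ as $c\to0$.

Let $P$ be either $P_1$ or $1-P_0$. By bounded convergence and a diagonal argument, there are $c_j>0$ such that, along a subsequence, $q_{j,c_j}\to P$ almost everywhere and $\beta_{j,c_j}$ converges weakly in $L^2(X,\omega)$ to some $\beta$. Then $P\in W^{1,2}_{loc}(X)$. The two outer factors in (\ref{Dq}) converge boundedly almost everywhere, so in the limit
\[
D'_KP=P\beta(1-P).
\]
In particular $(1-P)D'_KP=0$ and $|D'_KP|\le|\beta|$. Now use Lemma \ref{weak}, and pass to the limit in (\ref{energy}) by (\ref{mono}) and weak lower semicontinuity. We obtain
\begin{equation}\label{limit}
0\le\int_X|D'_KP|^2dV+\int_X\tr\big(P\,\Theta_0(K)\big)\le\int_X\tr\big(P(1-2p)\big)\,\nu .
\end{equation}
For $P=P_1$ the right side is $-\int_X(\tr P_1)\,\nu$, so $P_1=0$. For $P=1-P_0$, observe that
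\[
\int_X\tr(1-2p)\,\nu=\lim_j\int_{\tM}\tr\Theta_j(H_j)=0 .
\]
The right side of (\ref{limit}) is therefore $-\int_X(\tr P_0)\,\nu$, so $P_0=0$.

Thus $0<p<1$ almost everywhere. Consequently $h_j=p_j(1-p_j)^{-1}$ and $h_j^{-1}$ have finite limits almost everywhere, which contradicts (\ref{bad}).
\end{proof}

\begin{proposition}\label{exist}
Suppose $(\cE,\phi)$ is semi-stable. For $0<\ep\le\ep_0$, equation (\ref{eq}) with $t=1$ has a smooth solution $H_\ep$. Along some sequence $\ep\to0$, the $H_\ep$ converge in $C^\infty_{loc}(X)$ to a metric on $\cE|_X$.
\end{proposition}

\begin{proof}
A solution of (\ref{eq}) has $|\Theta_\ep(H)|_H\le\sqrt rA\,dV_1$. By Proposition \ref{apriori}, Lemma \ref{czero} applies with a constant independent of $\ep\le\ep_0$ and $t$. For $U$ and $a$ as in that lemma, it bounds $H^{\pm1}$ locally on $U$. Then (\ref{eq}) bounds $\Lambda_\ep F_H$, and Lemma \ref{cone} bounds $dH$. By (\ref{local}) and (\ref{eq}), $\Delta_\ep H$ is a smooth function of the point, $H$ and $dH$. So the $L^q$ and Schauder estimates bound all derivatives of $H$ locally on $U$. These bounds depend on $\ep$ only through $a$, and not on $t$.

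Fix $\ep$, and let $I\subset[0,1]$ be the set of $t$ for which (\ref{eq}) has a smooth solution. We know that $0\in I$. The estimates with $U=\tM$ and $a=\ep$ show that $I$ is closed. To see that it is open, put $\kappa=\nu_{\ep,t}/dV_\ep>0$ and consider the map
\[
H\longmapsto H\big(\Phi_\ep(H)-\kappa(1-2p)\big)
\]
from $C^{2,\alpha}$ metrics to $C^{\alpha}$ Hermitian forms. Vary a solution $H$ in the direction $Hs$, with $s$ self-adjoint for $H$. The variation of $p=1-(1+h)^{-1}$ is $ps(1-p)$. So by (\ref{diff}), the derivative of the map is $Hs\mapsto H\,Ls$, where
\[
Ls=(D'_H)^*D'_Hs+2\kappa\,ps(1-p).
\]
The operator $L$ is elliptic and self-adjoint, and for $s\ne0$
\[
\int_{\tM}\langle Ls,s\rangle_H\,dV_\ep=\int_{\tM}\Big(|D'_Hs|^2+2\kappa\,|p^{1/2}s(1-p)^{1/2}|^2\Big)dV_\ep>0 .
\]
Hence $L$ is invertible. By the implicit function theorem and elliptic regularity, $I$ is open. Thus $1\in I$.

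Finally, exhaust the connected manifold $X$ by connected smooth domains $U\Subset X$. On each of them $a$ can be chosen independently of $\ep$, and the convergence follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Let $(\cE,\phi)$ be semi-stable, and let $H=\lim H_\ep$ be given by Proposition \ref{exist}. The equation gives
\begin{equation}\label{small}
|\Phi_\ep(H_\ep)|_{H_\ep}\le\sqrt r\,\delta\ \text{ on }\tM,\qquad|\Phi(H)|_H\le\sqrt r\,\delta\ \text{ on }X .
\end{equation}
By Proposition \ref{higgs}, $|\phi|_{H,\omega}$ is bounded, and hence so is $|\Lambda_\omega F_H|_H$. If $n=1$, this already shows that $H$ is admissible. If $n\ge2$, then (\ref{cw2}) and (\ref{small}) bound $\int_{\tM}|F_{H_\ep,\phi}|^2dV_\ep$ independently of $\ep$. By Fatou's lemma $F_{H,\phi}\in L^2(X)$. Since $\phi$ is bounded, $F_H\in L^2(X)$, and again $H$ is admissible. As $\delta$ is arbitrary, we have an approximate admissible Hermitian-Einstein structure.

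\emph{The inequality.} The trace-free version of (\ref{cw2}) and (\ref{small}) give
\[
4\pi^2\int_{\tM}\Big(2c_2(E)-\frac{r-1}{r}c_1(E)^2\Big)\wedge\frac{\omega_\ep^{n-2}}{(n-2)!}\ge-r\delta^2\int_{\tM}dV_\ep .
\]
Let $\ep\to0$, use (\ref{push}), and then let $\delta\to0$. This proves (\ref{bog}).

\emph{The converse.} We use the Bochner argument of \cite[Chapter V, \S8]{Ko}. Suppose that an approximate admissible Hermitian-Einstein structure exists, and that $\cF\subset\cE$ is a $\phi$-invariant subsheaf of rank $m>0$ with $\mu(\cF)>\mu(\cE)$. Choose an admissible $H$ with
\[
b:=\frac{2\pi m}{V}\big(\mu(\cF)-\mu(\cE)\big)-m\sup_X|\Phi(H)|_H>0 .
\]
Give the line bundle $\det\cF$ on $M$ a smooth metric of constant mean curvature $2\pi\deg\cF/V$. The inclusion of $\cF$ defines a holomorphic section $\sigma\not\equiv0$ of $G=\wedge^m\cE\otimes(\det\cF)^{-1}$ over $X$. For the induced metric on $G$, the smooth function $w=\log(1+|\sigma|^2)$ satisfies
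\begin{equation}\label{ddw}
\ii\partial\db w\ge-\frac{\langle\ii F_G\sigma,\sigma\rangle}{1+|\sigma|^2}\ge-C(1+|F_H|)\,\omega .
\end{equation}
On the dense open set where $\cF$ is a subbundle, let $\Pi$ be the $H$-orthogonal projection onto it. By invariance, $\tr(\Pi\ii\Lambda_\omega[\phi,\phi^{*H}])=|[\phi,\Pi]|^2\ge0$. Therefore
\[
\langle\ii\Lambda_\omega F_G\sigma,\sigma\rangle=\Big(\tr(\Pi\ii\Lambda_\omega F_H)-\frac{2\pi\deg\cF}{V}\Big)|\sigma|^2\le-b|\sigma|^2 .
\]
Hence $\Delta w\ge b|\sigma|^2/(1+|\sigma|^2)$ on that set, and by continuity on $X$.

We claim that $w\in L^2(X)$. Following \cite{BS}, choose around a point of $\Sigma$ a coordinate neighbourhood $B\times D\subset\mathbb C^{n-1}\times\mathbb C$, with $D$ a disc, such that $\overline B\times\partial D$ misses $\Sigma$. Then $w$ is bounded on $\overline B\times\partial D$. Since $\dim\Sigma<n-1$, the disc $\{z\}\times\overline D$ misses $\Sigma$ for almost every $z\in B$. Restrict (\ref{ddw}) to such a disc. The Green function of $D$ is bounded in $L^2$ uniformly in its pole, so
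\[
\sup_{\{z\}\times D}w\le C+C\|F_H\|_{L^2(\{z\}\times D)} .
\]
Squaring and integrating over $z$ proves the claim, because $w\ge0$ and $F_H\in L^2(X)$.

Now (\ref{cut}) gives
\[
b\int_X\chi_\rho\frac{|\sigma|^2}{1+|\sigma|^2}\,dV\le\int_Xw\,\Delta\chi_\rho\,dV\le\|w\|_{L^2}\|\Delta\chi_\rho\|_{L^2}\longrightarrow0
\]
as $\rho\to0$. Thus $\sigma\equiv0$, a contradiction. So $(\cE,\phi)$ is semi-stable.
\end{proof}

\end{document}
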